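\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}^\infty_{\lambda,\ell}}
\def\tG{\widetilde{G}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

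\begin{document}
\title{Converse theorems for automorphic distributions and Maass forms with twists modulo two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every level $N$ there is an integer $M$ with the following property. In the converse theorems of Weil type for automorphic distributions and Maass forms of integral and half-integral weight, it is enough to twist by the non-real characters modulo any two primes that are congruent modulo $M$. In particular any $M$ primes suffice, and so does any infinite set of primes, however sparse. No Euler product is assumed. The conclusion is automorphy for $\Gamma_1(N)$, and for $\Gamma_0(N)$ as soon as the twisting primes generate $(\Z/N\Z)^\times/\{\pm1\}$. The main step is a theorem on generators of $\Gamma_1(N)$, proved by means of the large sieve and Mennicke symbols.
\end{abstract}

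\section*{Introduction}

The converse theorem of Weil \cite{Weil} recognizes a modular form of level $N$ from the functional equations of its twisted $L$-functions. The moduli of the twists run over a set of primes that meets every reduced arithmetic progression. Miyazaki, Sato, Sugiyama and Ueno \cite{MSSU} proved theorems of the same type for automorphic distributions and Maass forms of integral and half-integral weight. In this paper we remove the assumption on the distribution of the moduli in arithmetic progressions.

{\bf 0.1}\quad
Let $\ell\in\Z$, let $N\geq1$ be an integer, divisible by $4$ if $\ell$ is odd, and let $\lambda\in\C\setminus(\frac12-\frac12\Z_{\geq0})$. A pair of sequences $\alpha,\beta$ whose $L$-functions satisfy a functional equation of level $N$ defines a distribution vector $T$ of the principal series representation with parameters $\lambda,\ell$. The main theorems of \cite{MSSU} (Theorems 4.2 and 4.3 there) assert that $T$ is automorphic for $\Gamma_0(N)$, and that its Poisson transform is a Maass form of weight $\ell/2$, provided that the twisted $L$-functions have the expected properties for
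\begin{enumerate}
\item[(I)] all Dirichlet characters, the principal one included, modulo all primes of a set $\PP$ that meets every reduced arithmetic progression.
\end{enumerate}
We prove that there is an integer $M$, depending only on $N$, such that (I) may be replaced by
\begin{enumerate}
\item[(II)] the non-real characters modulo the primes of a set $\PP$ such that two elements of $\PP\cup\{1\}$ are congruent modulo $M$
\end{enumerate}
(Theorems \ref{thm:dist} and \ref{thm:maass}). Here the primes in $\PP$ do not divide $6N$. Thus $\PP$ may be any pair of primes congruent modulo $M$, any single prime congruent to $1$ modulo $M$, or {\it any set of at least $M$ primes}. The group obtained consists of the elements of $\Gamma_0(N)$ whose diagonal entries lie in the subgroup of $(\Z/N\Z)^\times$ generated by $-1$ and $\PP$. It always contains $\Gamma_1(N)$, and the twists in question cannot detect a larger group.

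{\bf 0.2}\quad
Let us compare this with earlier results. Neururer and Oliver \cite{NO} showed that the principal character can be dropped in weight $0$. Bedert, Cooper, Oliver and Zhang \cite{BCOZ} treated weight $1$, and Miyazaki \cite{Miyazaki} extended \cite{MSSU} to real weights. In \cite{NO} and in Hochfilzer--Oliver \cite{HO} the twists are moreover allowed to have arbitrary poles, a direction that we do not pursue. In half-integral weight the functional equation interchanges the principal and the Legendre character, so the twists by primitive characters do not form a closed system (\cite[Remark 4.5]{MSSU}). In (II) both of these characters are omitted.

It has long been known that finitely many moduli suffice if they are adapted to a system of generators of the group (see Razar \cite{Razar}). When the $L$-function has an Euler product, one can use the powers of one prime (Piatetski-Shapiro \cite{PS}) or one suitably chosen prime (Diaconu, Perelli and Zaharescu \cite{DPZ}, and \cite{BCOZ} for Maass forms). For recent progress towards a converse theorem with an Euler product and no twists, see Booker, Lee and Zubrilina \cite{BLZ}.

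The work closest to ours is that of Bettin, Bober, Booker, Conrey, Lee, Molteni, Oliver, Platt and Steiner \cite{B}. Let $H(r)$ be the group generated by the elements of $\Gamma_0(N)$ with upper left entry $r$. They proved that $H(r)\supset\Gamma_1(N)$ for all primes $r$ outside a set of density zero (\cite[Theorem 3.2]{B}). If the principal character is admitted, it follows that every set of primes of positive upper density can serve in a converse theorem for $\Gamma_1(N)$. This gives no information about a prescribed sparse set of primes. Our theorems have no exceptional set.

{\bf 0.3}\quad
The main step is Theorem \ref{thm:gen}, which implies that $H(r_1)$ and $H(r_2)$ together generate a group containing $\Gamma_1(N)$ whenever $r_1,r_2$ are distinct primes congruent modulo $M$. As in \cite[\S3]{B}, each divisor of the difference of two upper left entries gives a relation between matrices. The difficulty is that nothing is known about $r_1-r_2$ except that it is divisible by $M$. We therefore work at the scale of the least prime $p$ not dividing $r_1r_2(r_1-r_2)$. In \S2 we show that products of primes less than $p$ represent enough residue classes to moduli bounded by a power of $p$. The argument is of the kind used by Linnik for the least quadratic non-residue (see \cite[Chapter 7]{IK}).

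In \S3 we deduce that conjugation by certain matrices with denominator a power of $p$ acts trivially modulo the group in question. We transfer this property from $p$ to fixed denominators, and finish by a calculation with Mennicke symbols. The use of diagonal matrices and the last calculation are modelled on the solutions of the congruence subgroup problem by Mennicke \cite{Mennicke}, Bass--Milnor--Serre \cite{BMS} and Serre \cite{Serre}.

In \S4 we prove the converse theorems. The omission of the real characters leaves error terms, and we show that they are stabilized by a non-discrete group. This principle goes back to Weil, and to the two circles method of \cite{NO}, which is attributed there to Farmer.

{\bf 0.4}\quad
The strongest statement one may hope for is that every single prime $r\geq r_0(N)$ suffices. It corresponds to \cite[Conjecture 3.1]{B}, which predicts that $H(r)\supset\Gamma_1(N)$ for all large $r$. We do not prove this. We obtain it for all primes $r\equiv1\pmod M$, and we show that a given subgroup not containing $\Gamma_1(N)$ contains $H(r)$ for fewer than $M$ primes (Corollary \ref{cor:gen}). Our argument does not give a numerical value for $M$. Some dependence on $N$ must be expected, since Steiner \cite{Steiner} showed for holomorphic forms of prime level $N$ that moduli of size about $\sqrt{N/3}$ are needed.

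\subsubsection*{Notation}
We write $\varphi$ for Euler's function, $\mathcal H$ for the upper half plane, and $\|g\|$ for the largest absolute value of the entries of a matrix $g$. Complex powers are principal values. The symbol $\leg{c}{d}$ is that of Shimura \cite{Shimura}, and $\varepsilon_d=1$ or $i$ according as $d\equiv1$ or $3\pmod4$. The squarefree part of a non-zero integer $n$ is the squarefree integer $j$ for which $n/j$ is a square. We put
\[
n(x)=\mat1x01,\qquad \bar n(x)=\mat10x1,\qquad w_N=\mat0{-1/\sqrt N}{\sqrt N}0 .
\]
The level $N$ being fixed, we also write $U^x=n(x)$ and $V^x=\bar n(Nx)$, and we denote by $\Delta$ the subgroup of $\Gamma_1(N)$ generated by $U=U^1$ and $V=V^1$.

\section{Preliminaries}

\subsection{Automorphic distributions and Maass forms}

We recall the setting of \cite[\S1]{MSSU}. Fix $\lambda\in\C$, $\ell\in\Z$ and $N\geq1$, with $4\mid N$ if $\ell$ is odd. Let $G=SL_2(\R)$, and let $\tG$ be the group of pairs
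\[
[g,\xi]=\bigl(g,\ \xi(cz+d)^{1/2}\bigr)\qquad \bigl(g=\smat abcd\in G,\ \xi^4=1\bigr)
\]
with the product $(g_1,\phi_1)(g_2,\phi_2)=(g_1g_2,\phi_1(g_2z)\phi_2(z))$. It is generated by $[-1_2,-i]$ and by its identity component $\tG_1$, the double cover of $G$. Put $\tilde n(x)=[n(x),1]$ and $\tilde w_N=[w_N,1]$.

Let $\cV$ be the Fr\'echet space of those $f\in C^\infty(\R)$ for which $f_\infty(x)=(\sgn x)^{\ell/2}|x|^{-2\lambda}f(-1/x)$ extends smoothly to $\R$. The principal series representation $\pi$ is the continuous representation of $\tG$ on $\cV$ determined by
\begin{gather*}
\pi(\tilde n(u))f(x)=f(x-u),\qquad \pi([\diag(a,a^{-1}),1])f(x)=a^{-2\lambda}f(x/a^2)\quad(a>0),\\
\pi(\tilde w_1^{-1})f=f_\infty,\qquad \pi([1_2,\xi])f=\xi^{-\ell}f .
\end{gather*}
The element $[-1_2,-i]$ acts trivially. A {\it distribution} is a continuous linear functional $S$ on $\cV$. We let $\tG$ act on distributions from the right by $(S|\tilde g)(f)=S(\pi(\tilde g)f)$.

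For $\gamma=\smat abcd\in\Gamma_0(N)$, put $\tilde\gamma=[\gamma,1]$ if $\ell$ is even, and $\tilde\gamma=[\gamma,\varepsilon_d^{-1}\leg cd]$ if $\ell$ is odd. Then $S|\gamma:=S|\tilde\gamma$ is a right action of $\Gamma_0(N)$. Let $\Gamma_1(N)\subset\Gamma\subset\Gamma_0(N)$, and let $\chi$ be a Dirichlet character modulo $N$. A distribution $S$ is {\it automorphic for $\Gamma$ with character $\chi$} if $S|\gamma=\chi(a)S$ for all $\gamma\in\Gamma$.

A {\it Maass form for $\Gamma$ of weight $\ell/2$ with character $\chi$} is an eigenfunction $F$ on $\mathcal H$ of $-y^2(\partial_x^2+\partial_y^2)+\frac{i\ell y}2(\partial_x+i\partial_y)$, of moderate growth at the cusps, such that $F(\gamma z)\phi(z)^{-\ell}=\chi(d)F(z)$ for $\gamma\in\Gamma$ and $\tilde\gamma=(\gamma,\phi)$. The Poisson transform of a distribution $S$ is the function
\[
z=x+iy\longmapsto S\Bigl(u\mapsto y^{\lambda-\ell/4}|z-u|^{\ell/2-2\lambda}(z-u)^{-\ell/2}\Bigr).
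\]
By \cite[Lemma 1.5 and the proof of Theorem 1.9]{MSSU}, if $S$ is automorphic for $\Gamma$ with character $\chi$, then its Poisson transform is a Maass form for $\Gamma$ with character $\chi^{-1}$ and eigenvalue $(\lambda-\ell/4)(1-\lambda-\ell/4)$.

\subsection{Invariant distributions}

We call a distribution {\it invariant} if it is fixed by $\tG$. By the {\it exceptional case} we mean the case $\lambda=1$, $\ell\equiv0\pmod4$.

\begin{lemma}\label{lem:inv}
Outside the exceptional case the only invariant distribution is $0$. In the exceptional case the invariant distributions are the multiples of $I(f)=\int_\R f(x)\,dx$.
\end{lemma}

\begin{proof}
By a partition of unity, $\cV$ is the sum of $C_0^\infty(\R)$ and its image under $\pi(\tilde w_1)$. Hence an invariant distribution is determined by its restriction to $C_0^\infty(\R)$. This restriction is translation invariant, so it is a multiple of $I$. If it is not zero, then the action of the diagonal matrices gives $\lambda=1$, and that of $[1_2,i]$ gives $4\mid\ell$. In that case $I$ is invariant, by a change of variables.
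\end{proof}

The kernel of $\tG\to G$ acts by scalars, so we may speak of the stabilizer $G_S\subset G$ of the space $\C S$.

\begin{lemma}\label{lem:dense}
Suppose that $G_S$ contains $n(x)$ and $\bar n(x')$ with $xx'\neq0$. If $G_S$ is not discrete, and in particular if $|xx'|<1$, then $S$ is invariant.
\end{lemma}

\begin{proof}
A discrete group containing $n(x)$ and $\bar n(x')$ has $|xx'|\geq1$, by Shimizu's lemma \cite{Shimizu}. Since $\pi$ is continuous, $G_S$ is closed. Its Lie algebra is not zero, and it is stable under the adjoint action of $n(kx)$ and $\bar n(kx')$ for $k\in\Z$. This action is polynomial in $k$, so the same holds for $k\in\R$. The Lie algebra is therefore an ideal, and $G_S=G$. The group $\tG_1$ has no non-trivial continuous character, so it fixes $S$, and so does $[-1_2,-i]$.
\end{proof}

\subsection{Distributions attached to $L$-functions}\label{ss:L}

In this subsection let $\lambda\notin\frac12-\frac12\Z_{\geq0}$. For a sequence $\alpha=\{\alpha(n)\}_{n\neq0}$ of polynomial growth we put
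\begin{gather*}
\xi_\pm(\alpha;s)=\sum_{n=1}^\infty\frac{\alpha(\pm n)}{n^s},\qquad \xi_e(\alpha;s)=\xi_+(\alpha;s)+\xi_-(\alpha;s),\\
\Lambda(\alpha;s)=(2\pi)^{-s}\Gamma(s)\mat{e^{\pi is/2}}{e^{-\pi is/2}}{e^{-\pi is/2}}{e^{\pi is/2}}
\begin{pmatrix}\xi_+(\alpha;s)\\ \xi_-(\alpha;s)\end{pmatrix},\qquad \Sigma(\ell)=\mat0{i^\ell}10 .
\end{gather*}
The conditions of \cite[\S3.2]{MSSU} on two such sequences $\alpha,\beta$ are as follows.
\begin{description}
\item[{[A1]}] After multiplication by $(s-1)(s-2+2\lambda)$, the functions $\xi_\pm(\alpha;s)$ and $\xi_\pm(\beta;s)$ extend to entire functions, of finite order in every vertical strip.
\item[{[A2]}] $\xi_+(\alpha;s)-\xi_-(\alpha;s)$ and $\xi_+(\beta;s)-\xi_-(\beta;s)$ are holomorphic at $s=1$.
\item[{[A3]}] $\Lambda(\alpha;s)=N^{2-2\lambda-s}\,\Sigma(\ell)\,\Lambda(\beta;2-2\lambda-s)$.
\item[{[A4]}] If $2\lambda\in\Z$, then $\xi_+(\alpha;-k)+(-1)^k\xi_-(\alpha;-k)=0$ for $1\leq k\leq2\lambda-3$. If $\lambda=1$, then $\xi_e(\alpha;s)$ and $\xi_e(\beta;s)$ are holomorphic at $s=0$. In the exceptional case so are $\xi_\pm(\alpha;s)$ and $\xi_\pm(\beta;s)$.
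\end{description}
Under these conditions one defines
\begin{gather*}
\alpha(\infty)=\frac N2\Res_{s=1}\xi_e(\beta;s),\qquad \beta(\infty)=\frac{i^{-\ell}}2\Res_{s=1}\xi_e(\alpha;s),\\
(\alpha(0),\beta(0))=\begin{cases}
\bigl(-\xi_e(\alpha;0),\ -\xi_e(\beta;0)\bigr)&(\lambda\neq1),\\[2pt]
\bigl(\frac{2\pi i}{1-i^{-\ell}}\Res_{s=0}\xi_+(\beta;s),\ \frac{2\pi i}{i^\ell-1}\Res_{s=0}\xi_+(\alpha;s)\bigr)&(\lambda=1,\ 4\nmid\ell),\\[2pt]
\bigl(c-\frac12\xi_e(\alpha;0),\ c-\frac12\xi_e(\beta;0)\bigr)&(\lambda=1,\ 4\mid\ell),
\end{cases}
\end{gather*}
where $c$ is an arbitrary constant. Let $\cF f(t)=\int_\R f(x)e^{2\pi ixt}dx$, regularized for $f\in\cV$ as in \cite[\S2]{MSSU}.

\begin{theorem}[{\cite[Theorem 3.8, Lemmas 3.1 and 4.6]{MSSU}}]\label{thm:sum}
Assume {\rm[A1]--[A4]}. Then
\begin{align*}
T(f)&=\alpha(\infty)f_\infty(0)+\sum_{n\in\Z}\alpha(n)\cF f(n),\\
T^\vee(f)&=N^\lambda\beta(\infty)f_\infty(0)+N^{1-\lambda}\sum_{n\in\Z}\beta(n)\cF f(n)
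\end{align*}
are distributions fixed by $\Delta$, and $T^\vee=T|\tilde w_N$.
\end{theorem}

\section{Products of small primes in residue classes}

We use two classical results. The first is the large sieve inequality (\cite[Theorem 7.13]{IK})
\begin{equation}\label{eq:ls}
\sum_\psi\Bigl|\sum_{1\leq n\leq X}c_n\psi(n)\Bigr|^2\leq(X+Q^2)\sum_{1\leq n\leq X}|c_n|^2,
\end{equation}
where $\psi$ runs over the primitive characters of conductor at most $Q$. The second is Linnik's theorem (\cite[Chapter 18]{IK}): there is an integer $c_0$ such that every reduced class modulo $k\geq2$ contains a prime not exceeding $k^{c_0}$.

\begin{lemma}\label{lem:sieve}
Let $A$ be a positive integer, and let $p$ be a prime which is sufficiently large in terms of $A$. Let $L\leq p^A$ be a power of $p$, possibly $1$, and let $\cQ$ be a set of at least $p(\log p)^{-3}$ primes less than $p$. Then there exist a set $\cB$ of at most $p^{1/2}$ primes and an integer $\kappa$ prime to $L$ with the following property. If $1\leq k\leq p^A$ has no prime factor in $\{p\}\cup\cQ\cup\cB$, and if $(t,k)=1$, then some product $z$ of $96A^2$ distinct elements of $\cQ$ satisfies
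\[
z\equiv t\pmod k,\qquad z\equiv\kappa\pmod L .
\]
\end{lemma}

\begin{proof}
Put $v=96A^2$, and divide $\cQ$ into disjoint sets $\cQ_1,\dots,\cQ_v$, each having at least $p(\log p)^{-4}$ elements. Let $S_i(\psi)$ be the mean value of a character $\psi$ on $\cQ_i$. We have $S_i(\psi)^{4A}=\sum_{n\leq p^{4A}}c_n\psi(n)$, where $\sum c_n=1$ and $0\leq c_n\leq(4A)!\,(\#\cQ_i)^{-4A}$. Hence \eqref{eq:ls} with $Q=p^{2A}$ gives
\[
\sum_\psi|S_i(\psi)|^{8A}\leq2\,(4A)!\,(\log p)^{16A}.
\]
Call a primitive character of conductor at most $p^{2A}$ {\it bad} if $|S_i(\psi)|>p^{-1/(32A)}$ for some $i$. The number of bad characters is $O_A(p^{1/4}(\log p)^{16A})$, so it is at most $p^{1/2}$. For each bad character whose conductor has a prime factor other than $p$, we put one such factor into $\cB$.

Now choose $q_i\in\cQ_i$ uniformly and independently, and put $z=q_1\cdots q_v$. Choose $\kappa$ so that the event $z\equiv\kappa\pmod L$ has probability $\theta\geq1/L$. The probability that both congruences of the lemma hold is
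\[
\frac1{\varphi(k)\varphi(L)}\sum_{\psi_1\bmod k}\ \sum_{\psi_2\bmod L}\overline{\psi_1(t)\psi_2(\kappa)}\prod_{i=1}^vS_i(\psi_1\psi_2).
\]
The elements of $\cQ$ are prime to $kL$. Therefore the terms with $\psi_1$ principal contribute $\theta/\varphi(k)\geq p^{-2A}$, and in the other terms we may replace $\psi_1\psi_2$ by the primitive character inducing it. The conductor of that character has a prime factor other than $p$, and no prime factor in $\cB$. So the character is not bad. The other terms thus contribute at most $p^{-v/(32A)}=p^{-3A}$ in absolute value, and the probability is positive.
\end{proof}

\begin{lemma}\label{lem:red}
Let $N\geq2$, $C\geq1$ and $m\geq0$ be integers, and let $p$ be a prime which is sufficiently large in terms of them. Put $L=p^m$. Let $\cQ$ be a set of at least $p(\log p)^{-2}$ primes less than $p$, all congruent to $1$ modulo $N$. Then there exist integers $\kappa_1,\kappa_2$ prime to $L$ with the following property. Let $a=La_0$ and $b$ be coprime integers such that
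\[
|a|\leq p^C,\qquad a_0\equiv1\pmod N,\qquad a_0\equiv\kappa_1\pmod L .
\]
Then there are positive integers $a',b'$ such that
\begin{enumerate}
\item[{\rm(i)}] $b'\equiv b\pmod a$ and $La'\equiv a\pmod{NL^2b'}$;
\item[{\rm(ii)}] $a'$ is a product of distinct elements of $\cQ$;
\item[{\rm(iii)}] every reduced class modulo $a'$ contains a product $y$ of distinct elements of $\cQ$ with $y\equiv\kappa_2\pmod L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_1=\max\{m,(C+2)c_0\}$ and $A_2=96A_1^2$, and divide $\cQ$ into two parts $\cQ',\cQ''$ of nearly equal size. Lemma \ref{lem:sieve} for $(A_2,\cQ'')$ gives $\cB_2$ and $\kappa_2$. After this, Lemma \ref{lem:sieve} for $(A_1,\cQ'\setminus\cB_2)$ gives $\cB_1$ and $\kappa_1$.

Let $a,b$ be as in the statement, and note that $a\neq0$. The class of $b$ modulo $a$ contains at least $p(p-1)$ reduced classes modulo $ap^2$, each of which contains a prime not exceeding $p^{A_1}$. Among these primes we choose $b'$ with $b'>p$ and $b'\notin\cB_1$. Then there is a product $a'$ of $A_2$ distinct elements of $\cQ'\setminus\cB_2$ with $a'\equiv a_0\pmod{b'}$ and $a'\equiv\kappa_1\pmod L$. We also have $a'\equiv1\pmod N$. As $N,L,b'$ are pairwise coprime, it follows that $a'\equiv a_0\pmod{NLb'}$. This proves (i) and (ii). Finally $a'\leq p^{A_2}$, and $a'$ has no prime factor in $\{p\}\cup\cQ''\cup\cB_2$. This gives (iii).
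\end{proof}

\section{Generators of $\Gamma_1(N)$}

\subsection{Statement of the generation theorem}

Let $r_1>r_2$, where $r_1$ is a prime and $r_2$ is a prime or $1$. We assume that $r_1\equiv r_2\pmod{8N^2}$, and put
\[
E=(r_1-r_2)/N .
\]
Then $8N\mid E$, and $r_1r_2$ is prime to $E$.

\begin{definition}
A pair $(\gamma_1,\gamma_2)$ of elements of $\Gamma_0(N)$ is {\it linked} if their first rows have the form $(r_1,b_1)$ and $(r_2,b_2)$, and there is a positive or negative divisor $z$ of $E$ such that $zb_i$ is a square modulo $r_i$ for $i=1,2$. We denote by $H=H(r_1,r_2)$ the subgroup of $\Gamma_1(N)$ generated by $\Delta$ and by the elements $\gamma_1^{-1}\gamma_2$ and $\gamma_2\gamma_1^{-1}$ for all linked pairs.
\end{definition}

The condition on squares will allow us to omit the Legendre character in \S4.

\begin{theorem}\label{thm:gen}
For every $N\geq1$ there is a positive multiple $M$ of $8N^2$ such that $H(r_1,r_2)=\Gamma_1(N)$ whenever $r_1\equiv r_2\pmod M$.
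\end{theorem}

The matrices $g$, $gU$ and $Vg$ have the same upper left entry, so the group $H(r)$ of the Introduction contains $\Delta$. Among $M$ primes and the number $1$, two are congruent modulo $M$. Hence the theorem has the following consequence.

\begin{corollary}\label{cor:gen}
We have $H(r)=\Gamma_1(N)$ for every prime $r\equiv1\pmod M$. A subgroup of $\Gamma_0(N)$ which contains $H(r)$ for $M$ different primes $r\nmid N$ contains $\Gamma_1(N)$.
\end{corollary}

If $N=1$, then $\Delta=SL_2(\Z)$ and the theorem is trivial. In the rest of this section we assume $N\geq2$, so the diagonal entries of an element of $\Gamma_1(N)$ are not zero.

\subsection{Some elements of $H$}

Consider the anti-automorphism $\iota:\smat ab{Nc}d\mapsto\smat ac{Nb}d$ of $\Gamma_0(N)$. It interchanges $U$ and $V$. Since $Nbc\equiv-1\pmod a$, it takes a pair linked by means of $z$ to a pair linked by means of the squarefree part of $-Nz$, which again divides $E$. Hence $\iota(H)=H$.

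If $g\in G$ has first row $(a,b)$, then $g^{-1}V^xg=1_2+Nx\,{}^t(-b,a)\,(a,b)$. From this formula and its image under $\iota$ we get, for $L\equiv1\pmod N$ and $(t,L)=1$,
\begin{equation}\label{eq:par}
U^{-t/L}V^{L^2}U^{t/L}=\gamma^{-1}V\gamma,\qquad V^{1/L}U^{L^2}V^{-1/L}=\gamma'U\gamma'^{-1}.
\end{equation}
Here $\gamma$ is any element of $\Gamma_1(N)$ with first row $(L,t)$, and $\gamma'$ is any element of $\Gamma_1(N)$ with first column ${}^t(L,N)$.

\begin{lemma}\label{lem:basic}
Let $g\in\Gamma_1(N)$ have first row $(a,b)$, where $a=La'$ and $L$ is a square prime to $r_1r_2$. Let $y,t$ be integers such that
\[
a'y\mid E,\qquad y\equiv-r_1b\pmod a,\qquad r_2t\equiv NEb\pmod a .
\]
Then $g^{-1}V^{-E/(ay)}g\,U^{t/a}\in H$.
\end{lemma}

\begin{proof}
Note that $a$ and $y$ are prime to $r_1r_2$. Write
\[
g=\mat a{b_1}{Nc_1}{d_1},\qquad g'=V^{-E/(ay)}g\,U^{t/a}=\mat a{b_2}{Nc_2}{d_2},
\]
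so that $b_1=b$, $b_2=b+t$ and $c_2=c_1-E/y$. Since $Nb_1c_1\equiv-1\pmod a$, we have $Nyc_1\equiv r_1\pmod a$. Hence there is an integer $x$ with
\begin{equation}\label{eq:xy}
xa+Nyc_i=r_i\qquad(i=1,2).
\end{equation}
We have $r_2b_2\equiv r_1b\equiv-y\pmod a$, so \eqref{eq:xy} gives $r_2Nb_2c_2\equiv-r_2\pmod a$. Therefore $d_2=(1+Nb_2c_2)/a$ is an integer, and $g'\in\Gamma_0(N)$.

As $(r_1,r_2)=1$, it follows from \eqref{eq:xy} that $(x,Ny)=1$. Choose $u\in\Gamma_0(N)$ with first row $(x,y)$, and put $\gamma_1=ug$, $\gamma_2=ug'$. The first row of $\gamma_i$ is $(r_i,B_i)$, where
\[
aB_i=(r_i-Nyc_i)b_i+y(1+Nb_ic_i)=r_ib_i+y .
\]
Thus $L\cdot a'yB_i\equiv y^2\pmod{r_i}$, and the pair is linked by means of $z=a'y$. So $g^{-1}g'=\gamma_1^{-1}\gamma_2$ lies in $H$.
\end{proof}

From now on $p$ denotes {\it the least prime not dividing $r_1r_2E$}. Let $\cP$ be the set of primes less than $p$ which are congruent to $1$ modulo $N$ and different from $r_1,r_2$. Every product of distinct elements of $\cP$ divides $E$. By the prime number theorem for the modulus $N$, we have $\#\cP\geq p(\log p)^{-2}+1$ when $p$ is large. In the next two propositions, the lower bound required of $p$ depends only on $N$, $C$ and $m$.

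\begin{proposition}\label{prop:A}
Let $C$ be a positive integer. If $p$ is sufficiently large, then $g^{-1}Vg$ and $g^{-1}Ug$ lie in $H$ for every $g\in\Gamma_1(N)$ with $\|g\|\leq p^C$.
\end{proposition}

\begin{proof}
The integers $n$ with $g^{-1}V^ng\in H$ form an ideal, which does not change when $g$ is multiplied on the right by an element of $\Delta$. Let $q$ be any prime. It is enough to find an element of this ideal which is prime to $q$.

Apply Lemma \ref{lem:red} with $m=0$ and $\cQ=\cP\setminus\{q\}$ to the first row of $g$. By (i), some $g'=gU^iV^j$ with $i,j\in\Z$ has first row $(a',b')$. Let $q^e$ be the exact power of $q$ dividing $E$. By (iii) there is a product $y_0$ of distinct elements of $\cQ$ such that $y=q^ey_0$ is congruent to $-r_1b'$ modulo $a'$. The numbers $a',q^e,y_0$ are pairwise coprime divisors of $E$, so $a'y\mid E$. Lemma \ref{lem:basic} for $g'$, with $L=1$ and $t=0$, shows that $E/(a'y)$ belongs to the ideal. This number is prime to $q$.

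We have proved the assertion for $V$. The assertion for $U$ follows by using it with $C+1$ in place of $C$ and applying $\iota$.
\end{proof}

Let $L$ be prime to $N$, and let $g\in\Gamma_1(N)$ satisfy $g\equiv1_2\pmod{L^4}$. For $x\in L^{-1}\Z$, the matrix $V^xgV^{-x}$ is then congruent to $1_2$ modulo $L^2$ and to $g$ modulo $N$. In particular it lies in $\Gamma_1(N)$.

\begin{proposition}\label{prop:B}
Let $C$ be a positive integer, $m$ a positive multiple of $2\varphi(N)$, and $L=p^m$. If $p$ is sufficiently large, then
\[
k^{-1}\bigl(g^{-1}V^{1/L}g\,V^{-1/L}\bigr)k\in H
\]
for all $g,k\in\Gamma_1(N)$ with $\|g\|,\|k\|\leq p^C$ and $g\equiv1_2\pmod{L^4}$.
\end{proposition}

\begin{proof}
The number $L$ is a square, it is prime to $r_1r_2E$, and $L\equiv1\pmod N$. Put $C_1=C+2m+1$ and $C_2=2C+10m+3$. Take $\kappa_1,\kappa_2$ from Lemma \ref{lem:red}, applied with $C_2$, $m$ and $\cQ=\cP$. Define integers $0<\rho,\tau<L$ by
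\[
\kappa_1\kappa_2\,\rho\equiv-E,\qquad r_1r_2\kappa_1\tau\equiv-NE\kappa_2\pmod L .
\]
Both are prime to $L$. Let $\mathcal S$ be the set of $h\in\Gamma_1(N)$ with $\|h\|\leq p^{C_2}$ whose first row $(a,b)$ satisfies
\begin{equation}\label{eq:class}
a\equiv L\kappa_1\pmod{L^2},\qquad r_1b\equiv-\kappa_2\pmod L .
\end{equation}

First we show that
\begin{equation}\label{eq:Z}
Z(h):=h^{-1}V^{\rho/L}h\,U^{\tau/L}\in H\qquad(h\in\mathcal S).
\end{equation}
Let $a',b'$ be given by Lemma \ref{lem:red}. There is a $\delta=U^iV^{L^2j}$ with $i,j\in\Z$ such that $h'=h\delta$ has first row $(La',b')$. We have $a'\equiv\kappa_1$ and $r_1b'\equiv-\kappa_2\pmod L$. By (iii) we find $y$ with $a'y\mid E$ and $y\equiv-r_1b'\pmod{La'}$. The integer $t=a'\tau$ satisfies $r_2t\equiv NEb'$ modulo $L$ by the definition of $\tau$, and modulo $a'$ because $a'\mid E$. Lemma \ref{lem:basic} now gives
\[
h'^{-1}V^{-E/(La'y)}h'\,U^{\tau/L}\in H .
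\]
The exponent $-E/(La'y)$ differs from $\rho/L$ by an integer, and $h'^{-1}Vh'=\delta^{-1}(h^{-1}Vh)\delta$ lies in $H$ by Proposition \ref{prop:A}. Hence $Z(h')\in H$. On the other hand,
\[
Z(h')=\delta^{-1}Z(h)\,U^i\bigl(U^{-\tau/L}V^{L^2}U^{\tau/L}\bigr)^j .
\]
The last factor lies in $H$ by \eqref{eq:par} and Proposition \ref{prop:A}, since the matrix $\gamma$ in \eqref{eq:par} can be chosen with $\|\gamma\|\leq NL$. This proves \eqref{eq:Z}.

Next let $k\in\Gamma_1(N)$ with $\|k\|\leq p^C$. The ring $\Z/L^2\Z$ is local and $N$ is a unit in it, so every element of $SL_2(\Z/L^2\Z)$ has the form $V^{x_0}U^{x_1}V^{x_2}U^{x_3}$ with $0\leq x_i<L^2$. Hence there is a $\delta_1\in\Delta$ with $\|\delta_1\|\leq p^{8m+1}$ such that $k\delta_1$ satisfies \eqref{eq:class}. If $g_0\in\Gamma_1(N)$, $g_0\equiv1_2\pmod{L^2}$ and $\|g_0\|\leq p^{C_1}$, then $k\delta_1$ and $g_0k\delta_1$ both belong to $\mathcal S$. Therefore
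\begin{equation}\label{eq:comm}
k^{-1}\bigl(g_0^{-1}V^{\rho/L}g_0V^{-\rho/L}\bigr)k=\delta_1\,Z(g_0k\delta_1)\,Z(k\delta_1)^{-1}\delta_1^{-1}\in H .
\end{equation}

Finally let $g$ be as in the statement, and choose integers $0<J<L$ and $n$ with $J\rho=1+nL$. For $0\leq j\leq J$, the matrix $g^{(j)}=V^{j\rho/L}gV^{-j\rho/L}$ satisfies the conditions imposed on $g_0$. Multiplying the relations \eqref{eq:comm} for $g^{(0)},\dots,g^{(J-1)}$, we obtain $k^{-1}g^{-1}g^{(J)}k\in H$. Now
\[
g^{-1}V^{1/L}g\,V^{-1/L}=\bigl(g^{-1}g^{(J)}\bigr)\cdot\bigl((g^{(J)})^{-1}V^{-n}g^{(J)}\bigr)\cdot V^n,
\]
and the conjugates by $k$ of the last two factors lie in $H$ by Proposition \ref{prop:A}.
\end{proof}

\subsection{Mennicke symbols}\label{ss:men}

Suppose that Theorem \ref{thm:gen} is false. Then for each $\nu\geq1$ there is a pair $(r_1,r_2)$, congruent modulo $8N^2\nu!$, whose group $H_\nu$ is different from $\Gamma_1(N)$. Let $p_\nu$ be the corresponding prime $p$. We have $p_\nu>\nu$.

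Let $R$ be the ring of sequences of integers $(x_\nu)$ such that $|x_\nu|\leq p_\nu^C$ for some $C$, where two sequences are identified if they agree for all large $\nu$. It contains $\Z$ as the constant sequences, and it contains $p=(p_\nu)$. Congruences, coprimality and positivity in $R$ are understood termwise for all large $\nu$. Congruences to a non-zero modulus are always solved in least residues, so that the solutions lie in $R$.

For $\cO=\Z$ or $R$, let $\Gamma_1(N,\cO)$ be the group of elements of $SL_2(\cO)$ congruent to $\smat1*01$ modulo $N$. Let $K$ be the set of $g\in\Gamma_1(N,R)$ such that, for each $k\in\Gamma_1(N,R)$, we have $k_\nu^{-1}g_\nu k_\nu\in H_\nu$ for all large $\nu$. This is a normal subgroup, and we write $\bar g$ for the class of $g$ modulo $K$. Proposition \ref{prop:A} says that $U^x,V^x\in K$ for all $x\in R$.

By a {\it row} over $\cO$ we mean a coprime pair $(a,b)\in\cO^2$ with $a\equiv1\pmod N$. It is the first row of some $g\in\Gamma_1(N,\cO)$, which is unique up to left multiplication by $V^x$ with $x\in\cO$. So we may define $\langle a,b\rangle=\bar g$. For a row $\mathbf v$ and $g\in\Gamma_1(N,R)$ we have $\langle\mathbf vg\rangle=\langle\mathbf v\rangle\bar g$. In particular
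\begin{equation}\label{eq:ms}
\langle a,b\rangle=\langle a,b+xa\rangle=\langle a+Nxb,b\rangle\quad(x\in R),\qquad \langle1,b\rangle=\langle a,\pm1\rangle=1 .
\end{equation}

\begin{definition}
A positive $L\in\cO$ with $L\equiv1\pmod N$ is {\it neutral over $\cO$} if $\overline{V^{1/L}gV^{-1/L}}=\bar g$ for all $g\in\Gamma_1(N,\cO)$ with $g\equiv1_2\pmod{L^4}$.
\end{definition}

Proposition \ref{prop:B} says that $p^m$ is neutral over $R$ for every positive multiple $m$ of $2\varphi(N)$.

\begin{lemma}\label{lem:mult}
Let $L$ be neutral over $\cO$, and let $(a,b)$ be a row over $\cO$.

$(1)$ If $a$ is prime to $L$, then $\langle a,L^2b\rangle=\langle a,L^2\rangle\langle a,b\rangle$.

$(2)$ If $b$ is prime to $L$, then $\langle L^2a,b\rangle=\langle L^2,b\rangle\langle a,b\rangle$.
\end{lemma}

\begin{proof}
Write $L=1+Ne$. Then
\[
D:=\diag(L^{-1},L)=V^{-1}U^{-e}V^{1/L}U^{eL}.
\]
Hence $\overline{DgD^{-1}}=\bar g$ for $g\in\Gamma_1(N,\cO)$ with $g\equiv1_2\pmod{L^4}$. If $g\equiv1_2\pmod{L^6}$, this applies to $D^{-1}gD$ as well. So, with $\Omega$ denoting either $\diag(1,L^2)$ or $\diag(L^2,1)$, we have $\overline{\Omega^{-1}g\Omega}=\bar g$ for such $g$.

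Let $\mathbf v_1\equiv\mathbf v_2\pmod{L^6}$ be the first rows of $g_1,g_2\in\Gamma_1(N,\cO)$. Then $g_2g_1^{-1}\equiv V^x\pmod{L^6}$ for some $x\in\cO$. The matrix $g=g_1^{-1}V^{-x}g_2$ satisfies $g\equiv1_2\pmod{L^6}$ and $\mathbf v_2=\mathbf v_1g$. If $\mathbf v_1\Omega$ is a row, it follows that
\begin{equation}\label{eq:loc}
\langle\mathbf v_2\Omega\rangle=\langle\mathbf v_1\Omega\rangle\,\overline{\Omega^{-1}g\Omega}=\langle\mathbf v_1\Omega\rangle\langle\mathbf v_1\rangle^{-1}\langle\mathbf v_2\rangle .
\end{equation}
Take $\mathbf v_2=(a,b)$. For (1), let $\Omega=\diag(1,L^2)$ and $\mathbf v_1=(a,1+ta)$, where $1+ta\equiv b\pmod{L^6}$. For (2), let $\Omega=\diag(L^2,1)$ and $\mathbf v_1=(1+Ntb,b)$, where $1+Ntb\equiv a\pmod{L^6}$. In each case the assertion follows from \eqref{eq:ms} and \eqref{eq:loc}.
\end{proof}

The next lemma passes from the varying prime $p$ to fixed integers.

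\begin{lemma}\label{lem:transfer}
Every positive integer $Y\equiv1\pmod N$ is neutral over $\Z$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma_1(N)$, $g\equiv1_2\pmod{Y^4}$, have first row $(a,b)$. Thus $a\equiv1\pmod Y$ and $Y^2\mid b$. We have to prove that $\langle a-Nb/Y,b\rangle=\langle a,b\rangle$.

If $b^*=b+aY^2x$ with $x\in R$, then
\[
(a,b^*)V^{-1/Y}=(a,b)V^{-1/Y}\cdot V^{1/Y}U^{Y^2x}V^{-1/Y},
\]
and the last factor lies in $K$ by \eqref{eq:par}. The same argument applies to the row $(1,0)$. Hence
\begin{equation}\label{eq:star}
\langle a-Nb^*/Y,b^*\rangle=\langle a-Nb/Y,b\rangle,\qquad\langle1-Nb^*/Y,b^*\rangle=1
\end{equation}
for every $b^*\in R$ with $b^*\equiv b\pmod{aY^2}$.

We now choose $b^*$. Put $W=(|a|Y)!$, $L=p^{2\varphi(NW)}$ and $F=(L^2-1)/N$. Then $L$ is neutral over $R$, and $W\mid F$. Write $F=F_1F_2$ termwise, where every prime factor of $F_1$ divides $Y$ and $F_2$ is prime to $Y$. Then $Y\mid F_1$. Since $a$ is prime to $Y$, there is an $f\in R$ with $1\leq f\leq|a|Y$ such that
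\[
YF_1f\equiv b\pmod a,\qquad f\equiv-F_2\pmod Y .
\]
This $f$ divides $W$ and is prime to $Y$. So it divides $F_2$, and $F_2/f\equiv-1\pmod Y$. Put $b^*=YF_1f$. Then $b^*\equiv b\pmod{aY^2}$, and $b^*$ is prime to $L$. From $L^2=1+N(b^*/Y)(F_2/f)$ and $a\equiv1\pmod Y$ we get
\[
L^2\equiv1-Nb^*/Y,\qquad L^2a\equiv a-Nb^*/Y\pmod{Nb^*}.
\]
By \eqref{eq:ms}, \eqref{eq:star} and Lemma \ref{lem:mult} (2), we conclude that
\[
\langle a-Nb/Y,b\rangle=\langle L^2a,b^*\rangle=\langle L^2,b^*\rangle\langle a,b^*\rangle=\langle a,b\rangle .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

We keep the assumption and the notation of \S\ref{ss:men}. Let $(a,b)$ be a row over $\Z$, put $\epsilon=\langle a,b\rangle$, and let $n$ be a positive integer. By \eqref{eq:ms} we may first change $b$ so that it is prime to $2n$, and then change $a$ so that $a\equiv1\pmod{4n}$. Dirichlet's theorem gives a prime $q\equiv-a\pmod{4nNb}$, and then $\epsilon=\langle-q,b\rangle$. Since $q\equiv3\pmod4$, there is a positive integer $Y\equiv1\pmod N$ with $b\equiv\pm Y^2\pmod q$. By Lemma \ref{lem:transfer} and Lemma \ref{lem:mult} (1),
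\[
\epsilon=\langle-q,Y^2\rangle\langle-q,\pm1\rangle=\langle-q,Y^2\rangle,\qquad
\epsilon^{(q-1)/2}=\langle-q,Y^{q-1}\rangle=\langle-q,1\rangle=1 .
\]
As $(q-1)/2\equiv-1\pmod n$, the order of $\epsilon$ is finite and prime to $n$. Since $n$ is arbitrary, we have $\epsilon=1$.

Thus $\Gamma_1(N)\subset K$, so each element of $\Gamma_1(N)$ lies in $H_\nu$ for all large $\nu$. The group $\Gamma_1(N)$ is finitely generated, and hence $H_\nu=\Gamma_1(N)$ for all large $\nu$. This contradiction proves the theorem. \qed

\section{Converse theorems for automorphic distributions and Maass forms}

\subsection{Statement of the converse theorems}

Let $\lambda\notin\frac12-\frac12\Z_{\geq0}$, and let $\alpha,\beta$ be sequences of polynomial growth. Let $\chi$ be a Dirichlet character modulo $N$, with $\chi(-1)=i^\ell$ if $\ell$ is even and $\chi(-1)=1$ if $\ell$ is odd. Put $\chi_{N,\ell}(d)=\overline{\chi(d)}\leg Nd^\ell$, where the last factor is omitted for even $\ell$. This is again a character modulo $N$.

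For a prime $r\nmid6N$ and a character $\psi$ modulo $r$, we put
\[
\alpha_\psi(n)=\alpha(n)\sum_{m\bmod r}\psi(m)e^{2\pi imn/r},\qquad
\psi^*(k)=\overline{\psi(k)}\leg kr^\ell,\qquad
\epsilon_\psi=\overline{\chi(r)}\,C_{\ell,r}\,\psi^*(-N),
\]
where $C_{\ell,r}=1$ for even $\ell$ and $C_{\ell,r}=\varepsilon_r^\ell$ for odd $\ell$. We define $\beta_\psi$ in the same way. The map $\psi\mapsto\psi^*$ permutes the non-real characters modulo $r$. For non-real $\psi$ we consider the following condition.
\begin{description}
\item[{$\text{\bf[B]}_{r,\psi}$}] The functions $\xi_\pm(\alpha_\psi;s)$ and $\xi_\pm(\beta_{\psi^*};s)$ extend to entire functions, of finite order in every vertical strip. They satisfy
\[
\Lambda(\alpha_\psi;s)=\epsilon_\psi\,r^{2\lambda-2}(Nr^2)^{2-2\lambda-s}\,\Sigma(\ell)\,\Lambda(\beta_{\psi^*};2-2\lambda-s),
\]
and both sides of this equation are entire.
\end{description}
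The last requirement is automatic unless $2\lambda\in\Z_{\geq2}$, because otherwise the gamma factors on the two sides have no pole in common.

For a set $\PP$ of primes not dividing $6N$, let $\Gamma_\PP(N)$ be the group of elements of $\Gamma_0(N)$ whose diagonal entries lie in the subgroup of $(\Z/N\Z)^\times$ generated by $-1$ and $\PP$. With the integer $M$ of Theorem \ref{thm:gen}, we consider the condition
\begin{description}
\item[{[P]}] Two distinct elements of $\PP\cup\{1\}$ are congruent modulo $M$.
\end{description}
It holds whenever $\PP$ has at least $M$ elements.

\begin{theorem}\label{thm:dist}
Let $\PP$ satisfy {\rm[P]}. Assume {\rm[A1]--[A4]}, and assume $\mathrm{[B]}_{r,\psi}$ for all $r\in\PP$ and all non-real characters $\psi$ modulo $r$. Then the distributions $T$ and $T^\vee$ of Theorem \ref{thm:sum} are automorphic for $\Gamma_\PP(N)$ with characters $\chi$ and $\chi_{N,\ell}$, respectively. In the exceptional case this holds for a suitable value of the constant $c$ in $\alpha(0)$ and $\beta(0)$.
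\end{theorem}

The Poisson transform of $T$ is calculated in \cite[\S4.1]{MSSU}. In terms of the Whittaker function it is
\begin{align*}
F_\alpha(z)={}&\alpha(\infty)y^{\lambda-\ell/4}+\alpha(0)\,\frac{i^{-\ell/2}\,2^{2-2\lambda}\pi\,\Gamma(2\lambda-1)}{\Gamma(\lambda+\frac\ell4)\Gamma(\lambda-\frac\ell4)}\,y^{1-\lambda-\ell/4}\\
&+\sum_{n\neq0}\alpha(n)\,\frac{i^{-\ell/2}\pi^\lambda|n|^{\lambda-1}}{\Gamma\bigl(\lambda+\frac{\sgn(n)\ell}4\bigr)}\,y^{-\ell/4}\,W_{\frac{\sgn(n)\ell}4,\lambda-\frac12}(4\pi|n|y)\,e^{2\pi inx}.
\end{align*}
The Poisson transform $G_\beta$ of $T^\vee$ is given by the same series, with $N^\lambda\beta(\infty)$ in place of $\alpha(\infty)$ and $N^{1-\lambda}\beta(n)$ in place of $\alpha(n)$ for $n\in\Z$. The Poisson transform commutes with the action of $\tG$, so Theorem \ref{thm:dist} implies the following.

\begin{theorem}\label{thm:maass}
Under the assumptions of Theorem \ref{thm:dist}, and with the same value of $c$, the functions $F_\alpha$ and $G_\beta$ are Maass forms for $\Gamma_\PP(N)$ of weight $\ell/2$ and eigenvalue $(\lambda-\ell/4)(1-\lambda-\ell/4)$, with characters $\chi^{-1}$ and $\chi_{N,\ell}^{-1}$, respectively. They satisfy
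\[
F_\alpha\Bigl(-\frac1{Nz}\Bigr)(\sqrt Nz)^{-\ell/2}=G_\beta(z).
\]
\end{theorem}

\begin{remark}
For non-real $\psi$, the conditions $\mathrm{[A1]}_{r,\psi}$--$\mathrm{[A5]}_{r,\psi}$ of \cite{MSSU} give a summation formula without constant terms (\cite[\S4.2]{MSSU}). They therefore imply $\mathrm{[B]}_{r,\psi}$, by \cite[Lemma 3.3 and Theorem 3.4]{MSSU}. A set $\PP$ meeting every reduced arithmetic progression satisfies [P] and has $\Gamma_\PP(N)=\Gamma_0(N)$. So the assumptions above are weaker than those of \cite[Theorems 4.2 and 4.3]{MSSU}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:dist}}

Let $S$ be a distribution fixed by $\Delta$, and put $\omega=\chi_{N,\ell}$. For $g\in\Gamma_0(N)$ with upper left entry $a$, we write $\omega(g)=\omega(a)$ and $S_g=S|g-\omega(g)S$. Then
\begin{equation}\label{eq:coc}
S_{gg'}=S_g|g'+\omega(g)S_{g'},\qquad S_{\delta g\delta'}=S_g|\delta'\quad(\delta,\delta'\in\Delta).
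\end{equation}
The assumption on $\chi(-1)$ gives $S_{-1_2}=0$. If $g$ has first row $(r,b)$ with $r\in\PP\cup\{1\}$, we put
\[
h_r(b)=S_g|\tilde n(-b/r).
\]
By \eqref{eq:coc} this depends only on $r$ and on $b$ modulo $r$. For $r=1$ it is zero.

\begin{proposition}\label{prop:main}
Let $\PP$ satisfy {\rm[P]}. Suppose that, for every $r\in\PP$, the distribution $h_r(b)$ depends only on $\leg br$. Then there is an invariant distribution $S_0$ such that $S+S_0$ is automorphic for $\Gamma_\PP(N)$ with character $\omega$.
\end{proposition}

Let us first deduce Theorem \ref{thm:dist} from the proposition, by taking $S=T^\vee$. Let $r\in\PP$, and let $\psi$ be a non-real character modulo $r$. By $\mathrm{[B]}_{r,\psi}$, the sequences $\alpha_\psi$ and $\epsilon_\psi r^{2\lambda-2}\beta_{\psi^*}$ satisfy [A1]--[A3] for the level $Nr^2$. Since both completed functions are entire, $\xi_+(\,\cdot\,;-k)+(-1)^k\xi_-(\,\cdot\,;-k)$ vanishes for both sequences and all $k\geq0$. Hence [A4] holds, and the four constants of \S\ref{ss:L} vanish for these sequences, if we take $c=0$ for them in the exceptional case.

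Translation of $f$ by $u$ preserves $f_\infty(0)$ and multiplies $\cF f(n)$ by $e^{2\pi inu}$. As $\psi$ and $\psi^*$ are not principal, Theorem \ref{thm:sum} for the level $Nr^2$ therefore reads
\begin{equation}\label{eq:twist}
\sum_{m\bmod r}\psi(m)\,T|\tilde n(m/r)\tilde w_{Nr^2}=\epsilon_\psi\sum_{b\bmod r}\psi^*(-b)\,S|\tilde n(-b/r).
\end{equation}
For $m$ prime to $r$, choose $g=\smat rb{-Nm}d\in\Gamma_0(N)$, so that $Nmb\equiv1\pmod r$. Then
\[
\tilde n(m/r)\,\tilde w_{Nr^2}=\tilde w_N\,[g,1]\,\tilde n(-b/r).
\]
Indeed, the matrices agree, and the square roots are seen to agree by letting $z\to0$ along the imaginary axis. For odd $\ell$, the lift of $g^{-1}$ is $[g^{-1},\varepsilon_r^{-1}\leg{Nm}r]$, whence $\tilde g=[g,\varepsilon_r\leg br]$. So for either parity we have
\[
T|\tilde n(m/r)\tilde w_{Nr^2}=C_{\ell,r}\leg br^\ell(S|g)|\tilde n(-b/r).
\]
Since $\psi(m)\leg br^\ell=\psi^*(Nb)\leg Nr^\ell$, the identity \eqref{eq:twist} is equivalent to
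\begin{equation}\label{eq:orth}
\sum_{b\in(\Z/r\Z)^\times}\psi^*(b)\,h_r(b)=0 .
\end{equation}
This holds for every non-real $\psi^*$. By the orthogonality of characters, $h_r(b)$ depends only on $\leg br$, and Proposition \ref{prop:main} applies.

By Lemma \ref{lem:inv} we have $S_0=0$, except that $S_0=c'I$ for some $c'\in\C$ in the exceptional case. There we replace $c$ by $c+c'$, which adds $c'I$ to $T$ and to $T^\vee$. So $T^\vee$ is automorphic for $\Gamma_\PP(N)$ with character $\chi_{N,\ell}$. If $\gamma\in\Gamma_\PP(N)$ has lower right entry $d$, then $w_N^{-1}\gamma w_N$ is an element of $\Gamma_\PP(N)$ with upper left entry $d$. By the commutation relation in \cite[proof of Lemma 4.6 (2)]{MSSU},
\[
(T|\gamma)|\tilde w_N=\leg Nd^\ell T^\vee|(w_N^{-1}\gamma w_N)=\overline{\chi(d)}\,T|\tilde w_N .
\]
This is the assertion for $T$. It remains to prove the proposition.

\begin{proof}[Proof of Proposition \ref{prop:main}]
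Take $r_1>r_2$ in $\PP\cup\{1\}$ with $r_1\equiv r_2\pmod M$, and put $E=(r_1-r_2)/N$. Let $z$ be a divisor of $E$, and put $h_i=h_{r_i}(z)$. We claim that {\it $h_1=h_2$, and this distribution is invariant}.

Let $j_0$ and $k_0$ be the squarefree parts of $Ez$ and $-NEz$, respectively. Since $8N\mid E$, both $4j_0$ and $4k_0$ divide $E$. Let $j\in\{j_0,4j_0\}$ and $y=E/j$, so that $yz$ is a square modulo $r_1$ and $r_2$. If $g_2\in\Gamma_0(N)$ has first row $(r_2,y)$, then $g_1=g_2V^j$ has first row $(r_1,y)$. We have $S_{g_1}=S_{g_2}|V^j$ and $S_{g_i}=h_i|\tilde n(y/r_i)$. Hence the matrix
\[
\sigma_j=n(y/r_2)\,V^j\,n(-y/r_1)=\mat{r_1/r_2}0{Nj}{r_2/r_1}
\]
carries $\C h_2$ to $\C h_1$. It follows that $\C h_2$ is stable under $\sigma_{4j_0}\sigma_{j_0}^{-1}=\bar n(x')$, where $x'=3Nj_0r_2/r_1$.

Next let $k\in\{k_0,4k_0\}$ and $e=E/k$. Choose
\[
g_2=\mat{r_2}{b_2}{Ne}d\in\Gamma_0(N),\qquad g_1=U^kg_2=\mat{r_1}{b_1}{Ne}d .
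\]
Since $Neb_i=r_id-1$, the number $zb_i$ is a square modulo $r_i$, and $b_2/r_2-b_1/r_1=-k/(r_1r_2)$. The relation $S_{g_1}=S_{g_2}$ therefore becomes
\begin{equation}\label{eq:h12}
h_1=h_2|\tilde n\bigl(-k/(r_1r_2)\bigr).
\end{equation}
Comparing the two values of $k$, we see that $h_2$ is fixed by $\tilde n(x)$, where $x=3k_0/(r_1r_2)$. Now
\[
0<|xx'|=\frac{9N|j_0k_0|}{r_1^2}\leq\frac{9NE^2}{16\,r_1^2}<1 .
\]
So $h_2$ is invariant by Lemma \ref{lem:dense}, and $h_1=h_2$ by \eqref{eq:h12}. This proves the claim.

Let $(\gamma_1,\gamma_2)$ be a linked pair. By the claim there is an invariant distribution $h$ such that $S|\gamma_i=\omega(r_1)S+h$ for $i=1,2$. Applying $\gamma_i^{-1}$, we also get $S=\omega(r_1)S|\gamma_i^{-1}+h$. Thus $S|\gamma_1=S|\gamma_2$ and $S|\gamma_1^{-1}=S|\gamma_2^{-1}$. This shows that $S$ is fixed by $H(r_1,r_2)$, which is $\Gamma_1(N)$ by Theorem \ref{thm:gen}.

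Now let $r$ be any prime in $\PP$. Since $\Gamma_1(N)$ is normal in $\Gamma_0(N)$, the distribution $S'=S_g$ is the same for all $g$ with upper left entry $r$, and it is fixed by $\Gamma_1(N)$. It is also fixed by $\tilde n(3/r)$, because $h_r(1)=h_r(4)$. Suppose that $G_{S'}$ were discrete. Then it would contain the lattice $\Gamma_1(N)$ with finite index, and a positive power of $n(3/r)V$ would lie in $SL_2(\Z)$. This is impossible, since the trace $2+3N/r$ of that matrix is not an algebraic integer. Hence $S'$ is invariant by Lemma \ref{lem:dense}.

By \eqref{eq:coc}, the elements $g$ for which $S_g$ is invariant form a group. We have shown that this group contains $\Gamma_\PP(N)$. Let $g$ run over representatives of $\Gamma_\PP(N)/\Gamma_1(N)$. The mean value of $\omega(g)^{-1}S|g=S+\omega(g)^{-1}S_g$ is automorphic for $\Gamma_\PP(N)$ with character $\omega$, and it differs from $S$ by an invariant distribution.
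\end{proof}

\begin{remark}
If $T^\vee$ is automorphic for $\Gamma_\PP(N)$ with character $\chi_{N,\ell}$, then \eqref{eq:orth}, and with it \eqref{eq:twist}, holds for all $r\in\PP$. This is the sense in which the twists modulo the primes of $\PP$ cannot detect a group larger than $\Gamma_\PP(N)$.
\end{remark}

\begin{remark}
The restriction on $\lambda$ enters only through Theorem \ref{thm:sum}, and Proposition \ref{prop:main} holds for every $\lambda\in\C$. The argument from \eqref{eq:twist} onwards, including Lemma \ref{lem:dense}, also applies without change to the space of holomorphic functions on $\mathcal H$ with the action of weight $\ell/2>0$, which has no non-zero invariant element. Hence the twists in (II) also give modularity for $\Gamma_\PP(N)$ in the converse theorems of Weil \cite{Weil} and Shimura \cite[Section 5]{Shimura} for holomorphic forms.
\end{remark}

\begin{thebibliography}{99}
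\bibitem{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, Solution of the congruence subgroup problem for $SL_n$ $(n\geq3)$ and $Sp_{2n}$ $(n\geq2)$, Publ. Math. IH\'ES {\bf33} (1967), 59--137.
\bibitem{BCOZ} B.~Bedert, G.~Cooper, T.~Oliver and P.~Zhang, Twisting moduli for $GL(2)$, arXiv:2003.02557.
\bibitem{B} S.~Bettin, J.~W.~Bober, A.~R.~Booker, B.~Conrey, M.~Lee, G.~Molteni, T.~Oliver, D.~J.~Platt and R.~S.~Steiner, A conjectural extension of Hecke's converse theorem, Ramanujan J. {\bf47} (2018), 659--684.
\bibitem{BLZ} A.~R.~Booker, M.~Lee and N.~Zubrilina, Towards a twistless converse theorem, arXiv:2611.07921.
\bibitem{DPZ} A.~Diaconu, A.~Perelli and A.~Zaharescu, A note on $GL_2$ converse theorems, C. R. Math. Acad. Sci. Paris {\bf334} (2002), 621--624.
\bibitem{HO} L.~Hochfilzer and T.~Oliver, Ratios of Artin $L$-functions, arXiv:1910.02821.
\bibitem{IK} H.~Iwaniec and E.~Kowalski, {\it Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. {\bf53}, 2004.
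\bibitem{Mennicke} J.~Mennicke, On Ihara's modular group, Invent. Math. {\bf4} (1967), 202--228.
\bibitem{Miyazaki} T.~Miyazaki, Automorphic pairs of distributions on $\R$, and Maass forms of real weights, arXiv:2002.11285.
\bibitem{MSSU} T.~Miyazaki, F.~Sato, K.~Sugiyama and T.~Ueno, Converse theorems for automorphic distributions and Maass forms of level $N$, arXiv:1905.04909. Numbers refer to the version of May 2019.
\bibitem{NO} M.~Neururer and T.~Oliver, Weil's converse theorem for Maass forms and cancellation of zeros, arXiv:1809.06586.
\bibitem{PS} I.~I.~Piatetski-Shapiro, On the Weil--Jacquet--Langlands theorem, in {\it Lie Groups and Their Representations}, Halsted, New York, 1975, 583--595.
\bibitem{Razar} M.~J.~Razar, Modular forms for $\Gamma_0(N)$ and Dirichlet series, Trans. Amer. Math. Soc. {\bf231} (1977), 489--495.
\bibitem{Serre} J.-P.~Serre, Le probl\`eme des groupes de congruence pour $SL_2$, Ann. of Math. {\bf92} (1970), 489--527.
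\bibitem{Shimizu} H.~Shimizu, On discontinuous groups operating on the product of the upper half planes, Ann. of Math. {\bf77} (1963), 33--71.
\bibitem{Shimura} G.~Shimura, On modular forms of half integral weight, Ann. of Math. {\bf97} (1973), 440--481.
\bibitem{Steiner} R.~S.~Steiner, Near counterexamples to Weil's converse theorem, arXiv:1606.06923.
\bibitem{Weil} A.~Weil, \"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen, Math. Ann. {\bf168} (1967), 149--156.
\end{thebibliography}

\end{document}
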